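# Small Coalitions and Local Majorities at Every Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks in which every vertex polls all vertices within distance $r$ and follows the majority. A coalition that wins all of these polls is an $r$-monopoly. Over all $n$-vertex graphs, the smallest $r$-monopoly is known to have size $\Theta(n^{1/2})$ for $r=1$ and $\Theta(n^{3/5})$ for even $r$. Bermond, Bond, Peleg and Perennes left the odd radii $r\ge3$ open, with a lower bound of $\Omega(n^{6/11})$. We show that the answer for every odd $r$ is $\Theta(n^{(3k+1)/(5k+2)})$, where $k=\lfloor\log_4\frac{3r-1}{2}\rfloor$. The exponent thus takes infinitely many values. More generally, we prove that for every finite set of radii the exponent is determined by an explicit linear program, and that blown-up trees are extremal. As a further application, we find the strongest guarantee that $h$ radii can provide: the best choice forces a coalition of size $\Theta(n^{(4h-1)/(4h+1)})$. All lower bounds follow from one inequality for the rate–distortion function of the graph.

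## 1 Introduction

Local polling is a basic way to tolerate faults in a distributed system. A processor that doubts its own data asks nearby processors and adopts the most common answer. One might hope that faulty processors must be numerous to win every such poll. However, the polls overlap, and a well-placed vertex votes in many of them.

**Example 1 (A minority that wins everywhere).** Let $M$ be a clique on $2q$ vertices, divided into $q$ pairs. For each pair, add $q$ vertices adjacent only to that pair. Each vertex polls itself and its neighbors. Then $M$ holds two thirds of every poll, although it contains only $2q$ of the $q^2+2q$ vertices.

A natural defense is to poll a larger neighborhood. In Example 1, polls of radius two defeat the coalition when $q\ge2$. Other graphs have small coalitions that survive this defense. We may also poll at several radii and require the coalition to win at each of them. This raises the following question.

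> **Given the polling radii, how small can a coalition be that wins every poll in an $n$-vertex graph?**

Linial, Peleg, Rabinovich and Saks [9] answered the question when all the radii $1,\dots,r$ are used. Bermond, Bond, Peleg and Perennes [2] answered it for a single even radius. For a single odd radius $r\ge3$, they proved a lower bound of $\Omega(n^{6/11})$ and left the order of growth open.

### 1.1 Our Contribution

We determine the order of growth for every finite set of radii. For a single odd radius, we obtain a closed form.

**Theorem 2 (Odd radii, informal).** *For every fixed odd $r$, the smallest coalition that wins all polls of radius $r$ in some $n$-vertex graph has size*
$$\Theta\big(n^{(3k+1)/(5k+2)}\big),\qquad k=\Big\lfloor\log_4\tfrac{3r-1}{2}\Big\rfloor .$$

| Radius | Previous lower-bound exponent | Exact exponent |
|---|---|---|
| $1$ | $1/2$ (known to be tight) | $1/2$ |
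| $3,5,7,9$ | $6/11$ | $\mathbf{4/7}$ |
| $11,13,\dots,41$ | $6/11$ | $\mathbf{7/12}$ |
| $43,45,\dots,169$ | $6/11$ | $\mathbf{10/17}$ |
| $171,173,\dots,681$ | $6/11$ | $\mathbf{13/22}$ |
| even | $3/5$ (known to be tight) | $3/5$ |

The theorem improves the lower bound for every odd $r\ge3$ and matches it with a construction. It also shows that the odd radii, unlike the even ones, do not share a common exponent.

The result rests on a general characterization (Theorem 1). We associate a linear program with each finite set of radii. Every graph with a small winning coalition gives a solution of large value, and every rational solution gives such a graph.

The characterization also solves a design problem (Theorem 3). Among all sets of $h$ radii, the strongest possible guarantee is $\Theta(n^{(4h-1)/(4h+1)})$. The radii $2,10,50,\dots$ attain it.

### 1.2 Related Works

Linial, Peleg, Rabinovich and Saks [9] asked what the averages of a nonnegative function over balls imply about its global average. Using packing and covering arguments, they obtained the tight exponent $1-1/(\lfloor\log_2r\rfloor+2)$ for the radii $1,\dots,r$. Bermond and Peleg [3] and Bermond, Bond, Peleg and Perennes [2] studied a single radius. Theirs is the closest work to ours, and Peleg [10] surveys the area.

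The smallest earlier construction we know of for an odd radius $r\ge3$ has size $O(n^{4/7})$; see [2, 10]. We claim no novelty for reaching that exponent. We show that it is optimal for $r=3,5,7,9$ and unattainable for larger $r$. Our construction follows the layered style of the examples in this literature. The known results for even radii and for the radii $1,\dots,r$ reappear as special cases, and our proofs do not rely on them.

Other work considers monopolies in terms of graph parameters [6], repeated polling [1], local majorities on edges [4], and the majority illusion in social networks [8, 11].

Our lower bound uses Shannon's rate–distortion function [12] with a hard constraint on distance. This quantity is closely related to Körner's graph entropy [7]. The only outside facts we need are standard properties of entropy and mutual information [5].

## 2 Preliminaries

Graphs are finite, undirected and unweighted. The ball $B_r(v)$ is the set of vertices at distance at most $r$ from $v$, including $v$. Throughout, $R$ is a nonempty finite set of positive integers, $\rho=\max R$, and $\lambda\in(0,1)$ is a quota. Simple majority corresponds to $\lambda=\frac12$.

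**Definition 1 (Monopoly).** A vertex set $M$ is an *$R$-monopoly* if
$$|M\cap B_r(v)|>\lambda|B_r(v)|\qquad\text{for every vertex $v$ and every $r\in R$.}$$
We write $m_R(n)$ for the minimum size of an $R$-monopoly over all graphs with $n$ vertices.

Constants in asymptotic notation may depend on $R$ and $\lambda$.

**Profiles.** We describe a graph by a sequence of numbers indexed by distance.

**Definition 2 (Profile).** An *$R$-profile with budget $\mu$* is a nonincreasing function $\varphi:\{0,1,2,\dots\}\to[0,\infty)$ such that
$$\varphi(j)+\varphi\big(\max\{r,\,2s-j\}\big)\le\mu+\varphi(s)\tag{1}$$
for all $r\in R$ and all integers $0\le j\le s\le j+r$. We call this constraint $C_r(j,s)$. Let $e(R)$ be the supremum of $\varphi(0)$ over all $R$-profiles with budget $1$.

The constraints are homogeneous in $(\varphi,\mu)$. Constraints $C_r(0,0)$ and $C_r(0,r)$ give
$$\varphi(r)\le\mu\qquad\text{and}\qquad\varphi(0)\le\mu+\varphi(r)\le2\mu.\tag{2}$$
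The sequence $(1,0,0,\dots)$ is a profile with budget $1$. Hence $1\le e(R)\le2$, and every profile satisfies $\varphi(0)\le e(R)\mu$.

**Lemma 1.** *The value $e(R)$ is attained by a rational profile with $\varphi(d)=0$ for all $d\ge2\rho$. In particular, it is the value of a linear program in $2\rho$ variables.*

The proof is in Appendix A.

## 3 Coalition Size in Local Majority Voting

Our first theorem shows that constraint (1) captures every obstruction to a small monopoly, up to a constant factor.

**Theorem 1 (Characterization).** *For every $R$ and $\lambda$ there is a constant $C$ such that, for all $n\ge1$,*
$$\lambda\,n^{1/e(R)}\le m_R(n)\le C\,n^{1/e(R)}.$$
*The upper bound is attained on connected graphs.*

The constant in the lower bound does not depend on $R$. That bound therefore also applies when the radii grow with $n$.

### 3.1 Explicit Form of the Exponent

**Theorem 2 (Odd radii).** *Let $r$ be odd and $k=\lfloor\log_4\frac{3r-1}{2}\rfloor$. Then $e(\{r\})=\frac{5k+2}{3k+1}$. Consequently,*
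$$m_{\{r\}}(n)=\Theta\big(n^{(3k+1)/(5k+2)}\big).$$

**Theorem 3 (The best $h$ radii).** *Let $R=\{r_1<\dots<r_h\}$. Then*
$$m_R(n)=O\big(n^{(4h-1)/(4h+1)}\big).$$
*If $r_1$ is even and $r_{i+1}\ge5r_i$ for all $i<h$, then also $m_R(n)\ge\lambda\,n^{(4h-1)/(4h+1)}$.*

The case $h=1$ recovers the exponent $3/5$ for even radii [2].

### 3.2 Shape Analysis of the Exponent

*Parity.* The exponent of an odd radius equals $\frac35-\frac1{5(5k+2)}$. Radius two therefore gives a polynomially stronger guarantee than any fixed odd radius.

*Steps.* Along the odd radii, the exponent increases exactly at $r=(2\cdot4^k+1)/3$, that is, at $3,11,43,171,\dots$. Its distance from $3/5$ is of order $1/\log r$.

*Several radii.* No single radius gives an exponent above $3/5$. The pair $\{2,10\}$ gives $7/9$, and the triple $\{2,10,50\}$ gives $11/13$. By Theorem 3, reaching exponent $1-\varepsilon$ requires $\Theta(1/\varepsilon)$ radii.

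**Example 2 (Radius eleven).** The following profile has budget $7$ and is optimal for $r=11$. It produces graphs with at least $q^{12}$ vertices and monopolies of size $O(q^7)$.

| $d$ | 0 | 1–5 | 6 | 7–8 | 9–10 | 11 | 12 | 13–16 | 17 | 18–19 | $\ge20$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\varphi(d)$ | 12 | 10 | 9 | 8 | 7 | 5 | 4 | 3 | 2 | 1 | 0 |

## 4 Proof Sketch

The argument has three steps: we turn a graph into a profile, turn a profile into a graph, and solve the maximization problem. Complete proofs are in Appendices B and C.

### 4.1 From Graphs to Profiles

Let $X$ be a uniformly random vertex. Define $\varphi(d)$ as the least information about $X$ that a random vertex within distance $d$ of $X$ can carry. Then $\varphi(0)=\log n$.

Consider a path from $X$ to a vertex attaining $\varphi(s)$. A large difference $\varphi(j)-\varphi(s)$ forces a suitable vertex on this path to have a large ball of radius $r$. This ball contains many members of the monopoly $M$. A uniformly chosen member of the ball is still close to $X$, but it carries little information about $X$. Quantifying the two effects gives (1) with $\mu=\log(|M|/\lambda)$.

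### 4.2 From Profiles to Graphs

Take a rooted tree with $q^{\varphi(d)}$ vertices at height $d$. At each sufficiently large height, distribute $\Theta(q^\mu)$ coalition members evenly among these vertices. A vertex at height $i$ sees $\Theta(q^{\mu-\varphi(i+r)})$ members at its ancestor $r$ steps above. Through an ancestor at height $s$, it sees at most $q^{\varphi(j)-\varphi(s)}$ outsiders at height $j$. Constraint (1) says that the first quantity dominates the second whenever these outsiders are in range.

### 4.3 Solving the Maximization Problem

Set $\mu=1$ and $\nu=\varphi(0)$. For an even radius, a cycle of constraints gives $3\nu-5\le0$. For an odd radius $r=2t+1$, rounding prevents the cycle from closing, and we obtain instead
$$\varphi(r+a)\ge\varphi(r+4a+1)+(3\nu-5)\qquad\text{whenever }4a+1\le t.$$
We can apply this inequality $k$ times, along $a=0,1,5,21,\dots$. The total decrease from $\varphi(r)$ to $\varphi(r+t)$ is at most $2-\nu$. Thus $k(3\nu-5)\le2-\nu$, and an explicit profile attains equality.

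## 5 Conclusion and Future Works

We determined the order of growth of the smallest monopoly for every fixed set of polling radii. This closes the odd-radius case and identifies an optimal set of any given number of radii.

Two questions remain. First, the constant in our construction grows with the radii, and its correct dependence on them is open. Second, our graphs contain large cliques. It would be interesting to find a similar characterization within sparse classes, such as graphs that exclude a fixed minor.

## References

[1] E. Berger. Dynamic monopolies of constant size. *Journal of Combinatorial Theory, Series B* 83, 2001.

[2] J.-C. Bermond, J. Bond, D. Peleg and S. Perennes. The power of small coalitions in graphs. *Discrete Applied Mathematics* 127:399–414, 2003.

[3] J.-C. Bermond and D. Peleg. The power of small coalitions in graphs. In *SIROCCO*, 1995.

[4] Y. Caro and R. Yuster. The effect of local majority on global majority in connected graphs. *Graphs and Combinatorics* 34, 2018.

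[5] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, second edition. Wiley, 2006.

[6] K. Khoshkhah, M. Nemati, H. Soltani and M. Zaker. A study of monopolies in graphs. *Graphs and Combinatorics* 29, 2013.

[7] J. Körner. Coding of an information source having ambiguous alphabet and the entropy of graphs. In *6th Prague Conference on Information Theory*, 1973.

[8] K. Lerman, X. Yan and X.-Z. Wu. The "majority illusion" in social networks. *PLoS ONE* 11(2), 2016.

[9] N. Linial, D. Peleg, Y. Rabinovich and M. Saks. Sphere packing and local majorities in graphs. In *2nd Israel Symposium on Theory and Computing Systems*, 141–149, 1993.

[10] D. Peleg. Local majorities, coalitions and monopolies in graphs: a review. *Theoretical Computer Science* 282:231–257, 2002.

[11] Š. Schierreich and I. Schlotter. What makes majority illusion easy to detect? arXiv:2606.04260, 2026.

[12] C. E. Shannon. Coding theorems for a discrete source with a fidelity criterion. *IRE National Convention Record*, part 4, 1959.

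## A Proof of Lemma 1

Let $\varphi$ be a profile with budget $1$. Define $\varphi'(d)=\varphi(d)$ for $d<2\rho$ and $\varphi'(d)=0$ otherwise. We check $C_r(j,s)$ for $\varphi'$.

If $s<2\rho$, the right side of (1) is unchanged and the left side does not increase. If $s\ge2\rho$, then $2s-j\ge s$, so the second term on the left vanishes. Moreover, $j\ge s-r\ge r$, so $\varphi'(j)\le\varphi(r)\le1$ by (2). Thus $\varphi'$ is a profile with the same value at $0$.

For functions that vanish from $2\rho$ onward, the constraints with $j\ge2\rho$ are trivial. The remaining constraints, together with monotonicity and nonnegativity, define a nonempty bounded rational polytope. The maximum of $\varphi(0)$ is attained at one of its vertices. ∎

## B Technical Lemma on Local Averages

We prove the lower bound for arbitrary nonnegative weights, which is the setting of [9]. For a function $f$ on the vertices, write $f(A)=\sum_{v\in A}f(v)$.

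We use the chain rule, the data processing inequality, and the fact that entropy is at most the logarithm of the support size. We also use the inequality
$$I(V;U)\le\mathbb E\,D\big(P_{U\mid V}\,\|\,\pi\big)\qquad\text{for every distribution }\pi,\tag{3}$$
where $D$ is relative entropy. It holds because the right side equals $I(V;U)+D(P_U\|\pi)$.

**Lemma 2.** *Let $G$ have $n$ vertices, and let $f\ge0$ have total weight $F$. Suppose that $f(B_r(v))\ge|B_r(v)|$ for every vertex $v$ and every $r\in R$. Then $F\ge n^{1/e(R)}$.*

*Proof.* Let $X$ be a uniformly random vertex, and define
$$\varphi(d)=\min\{I(X;Y):\operatorname{dist}(X,Y)\le d\text{ almost surely}\}.$$
The minimum is over all random vertices $Y$ jointly distributed with $X$, and it exists by compactness. The function $\varphi$ is nonnegative and nonincreasing, and $\varphi(0)=\log n$. It suffices to show that $\varphi$ is a profile with budget $\log F$, because then $\log n\le e(R)\log F$.

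Fix $r\in R$ and $0\le j\le s\le j+r$. Put $i=\max\{0,2s-j-r\}$. Then
$$i\le s,\qquad(s-i)+(s-j)\le r,\qquad i+r=\max\{r,2s-j\}.$$

Let $S$ attain $\varphi(s)$. Fix a shortest path for every ordered pair of vertices in the same component. On the path from $X$ to $S$, let $V$ and $W$ be the vertices reached after $i$ and $j$ steps, respectively, stopping at $S$ if the path ends earlier. Then
$$\operatorname{dist}(X,V)\le i,\quad\operatorname{dist}(V,S)\le s-i,\quad\operatorname{dist}(X,W)\le j,\quad\operatorname{dist}(W,S)\le s-j.$$

*The ball around $V$ is large.* We have $W\in B_{s-j}(S)\subseteq B_r(V)$. Therefore
$$H(W\mid S)\le\mathbb E\log|B_{s-j}(S)|\le\mathbb E\log|B_r(V)|.$$
Since $W$ is within distance $j$ of $X$, the chain rule gives
$$\varphi(j)\le I(X;W)\le I(X;S)+H(W\mid S)\le\varphi(s)+\mathbb E\log|B_r(V)|.\tag{4}$$

*A sample from this ball carries little information.* Given $(X,S)$, choose $U\in B_r(V)$ with probability proportional to $f$. Then $\operatorname{dist}(X,U)\le i+r$, and $X\to V\to U$ is a Markov chain. Data processing and (3) with $\pi=f/F$ give
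$$\varphi(i+r)\le I(V;U)\le\mathbb E\log\frac{F}{f(B_r(V))}\le\log F-\mathbb E\log|B_r(V)|.\tag{5}$$

Adding (4) and (5) proves $C_r(j,s)$. ∎

## C Full Proof

### C.1 Proof of Theorem 1

**Lower bound.** If $M$ is an $R$-monopoly, apply Lemma 2 to $f=\mathbf 1_M/\lambda$.

**Upper bound.** By Lemma 1 and scaling, there is an integer profile $\varphi$ with positive integer budget $\mu$ such that $\nu:=\varphi(0)=e(R)\mu$ and $\varphi(d)=0$ for $d\ge2\rho$. Put $q=\lceil n^{1/\nu}\rceil$ and $r_1=\min R$. Fix a positive integer $\Lambda$ with
$$\frac{\Lambda}{\Lambda+\rho(\rho+1)}>\lambda.$$

Build a tree with its root at height $2\rho$ and its leaves at height $0$. Each node at height $d\ge1$ has $q^{\varphi(d-1)-\varphi(d)}$ children. There are then $q^{\varphi(d)}$ nodes at height $d$.

Replace every node at height $d\ge r_1$ by a clique of size $\Lambda q^{\mu-\varphi(d)}$. This is an integer by (2). Nodes at smaller heights remain single vertices. Join two vertices whenever their tree nodes are adjacent. The distance between vertices of different nodes is then the distance between those nodes in the tree.

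Let $M$ be the union of the cliques. It has $\Lambda q^\mu$ vertices at each of at most $2\rho$ heights, so
$$|M|\le2\rho\Lambda q^\mu\le2^{\mu+1}\rho\Lambda\,n^{1/e(R)}.$$

Fix a vertex $v$ at height $i$ and a radius $r\in R$, and put $A=q^{\mu-\varphi(i+r)}$. The ball $B_r(v)$ contains the whole clique of the ancestor of $v$ at height $\min\{i+r,2\rho\}$. Hence it contains at least $\Lambda A$ members of $M$.

Classify each $w\in B_r(v)\setminus M$ by its height $j<r_1$ and the height $s$ of its lowest common ancestor with $v$. Since $(s-i)+(s-j)\le r$, we have
$$j\le s\le j+r\qquad\text{and}\qquad i+r\ge\max\{r,2s-j\}.$$
There are at most $\rho(\rho+1)$ such pairs $(j,s)$. Each accounts for at most $q^{\varphi(j)-\varphi(s)}$ vertices, which is at most $A$ by (1) and monotonicity. The choice of $\Lambda$ now shows that $M$ is an $R$-monopoly.

The graph has at least $q^\nu\ge n$ vertices. If $|M|\le n$, delete vertices outside $M$ in order of increasing height until exactly $n$ vertices remain. Each is a leaf when deleted, so connectivity, the remaining distances and the monopoly property are preserved. If $|M|>n$, take instead any connected $n$-vertex graph and its whole vertex set. ∎

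### C.2 Odd Radii: Upper Bound on the Program

Write $r=2t+1$. The integer $k$ in Theorem 2 is the largest one with $(4^k-1)/3\le t$.

**Proposition 1.** $e(\{r\})\le\frac{5k+2}{3k+1}$.

*Proof.* Let $\varphi$ have budget $1$, and put $\nu=\varphi(0)$. Constraint $C_r(0,t)$ gives $\varphi(t)\ge\nu+\varphi(r)-1$. Constraint $C_r(t,r+t)$ gives $\varphi(r+t)\ge\varphi(t)-1$. Since $\varphi(r)\ge\nu-1$ by (2), we obtain
$$\varphi(r+t)\ge\varphi(r)+\nu-2\ge2\nu-3.\tag{6}$$

Let $a\ge0$ be an integer with $4a+1\le t$, and put $w=t+2a+1$. Then $a\le w\le r$, and
$$2w=r+4a+1,\qquad 2(r+a)-w=r+t.$$
Constraints $C_r(0,w)$ and $C_r(w,r+a)$ therefore read
$$\varphi(w)\ge\nu+\varphi(r+4a+1)-1,\qquad\varphi(r+a)\ge\varphi(w)+\varphi(r+t)-1.$$
Combining them with (6) gives
$$\varphi(r+a)\ge\varphi(r+4a+1)+3\nu-5.$$

Apply this inequality with $a=(4^l-1)/3$ for $l=0,\dots,k-1$. By monotonicity and (6),
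$$\varphi(r)\ge\varphi(r+t)+k(3\nu-5)\ge\varphi(r)+\nu-2+k(3\nu-5).$$
Hence $(3k+1)\nu\le5k+2$. ∎

### C.3 Odd Radii: A Matching Profile

**Proposition 2.** *There is an $\{r\}$-profile with budget $\mu=3k+1$ and $\varphi(0)=5k+2$.*

*Proof.* For $r=1$, take $(2,1,0,0,\dots)$. From now on, assume $t\ge1$, so that $k\ge1$.

**Two sequences.** Put $a_0=t$, and for $1\le l\le k+1$ define
$$a_l=\Big\lfloor\frac{a_{l-1}-1}{4}\Big\rfloor,\qquad b_l=\Big\lfloor\frac{r+a_{l-1}}2\Big\rfloor .$$
For an integer $y$, we have $a_l\ge y$ exactly when $a_{l-1}\ge4y+1$. Thus $a_l\ge0$ exactly when $t\ge(4^l-1)/3$. It follows that
$$t=a_0>\dots>a_k=0,\qquad a_{k+1}=-1,$$
and
$$t=b_{k+1}\le\dots\le b_1\le\frac{3t+1}2\le r-1.$$
Since $r+t+b_l=2r+\lfloor(a_{l-1}-1)/2\rfloor$, we also have
$$\Big\lfloor\frac{r+t+b_l}{2}\Big\rfloor=r+a_l.\tag{7}$$

**The profile.** For integers $1\le x\le5k+2=\mu+2k+1$, define
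$$Q(x)=\begin{cases}
r+b_x, & 1\le x\le k+1,\\
r+a_{x-k-1}, & k+1\le x\le 2k+2,\\
r-1, & 2k+2\le x\le\mu,\\
b_{x-\mu}, & \mu+1\le x\le\mu+k+1,\\
0, & \mu+k+2\le x\le\mu+2k+1.
\end{cases}$$
The overlapping cases agree, and $Q$ is nonincreasing. Moreover, $Q(x)\ge r$ exactly when $x\le2k+1$, and $Q(x)\ge r-1$ for all $x\le\mu$.

Let $\varphi(d)=|\{x:Q(x)\ge d\}|$. Then $\varphi(0)=5k+2$, and $\varphi(d)\ge x$ if and only if $Q(x)\ge d$.

**Reduction to two inequalities.** We claim that for all $1\le x,l\le2k+1$,
$$Q(l)\ge Q(\mu+l)+r,\tag{8}$$
$$Q(x+l)\ge T:=\Big\lfloor\frac{Q(x)+Q(\mu+l)}2\Big\rfloor.\tag{9}$$

To see that these imply $C_r(j,s)$, put
$$d=\max\{r,2s-j\},\qquad x=\varphi(d),\qquad l=\varphi(j)-\mu.$$
Then $x,l\le2k+1$, and we must show $\varphi(s)\ge x+l$.

- If $l\le0$, this follows from $s\le d$.
- If $l\ge1$ and $x=0$, then $s\le j+r\le Q(\mu+l)+r\le Q(l)$ by (8).
- If $l\ge1$ and $x\ge1$, then $s\le\lfloor(d+j)/2\rfloor\le T\le Q(x+l)$ by (9).

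**Proof of (8).** For $l\le k+1$, equality holds by definition. For larger $l$, we have $Q(\mu+l)=0$ and $Q(l)\ge r$.

**Proof of (9).** There are four cases.

*Case 1: $l\ge k+2$.* Here $T=\lfloor Q(x)/2\rfloor$. If $x\le k$, then $x+l\le\mu$ and $T\le r-1\le Q(x+l)$. Otherwise, write $x=k+1+c$ with $0\le c\le k$. Then $x+l\le\mu+c+1$, so $Q(x+l)\ge b_{c+1}=T$.

*Case 2: $l\le k+1$ and $x\ge k+2$.* We have
$$Q(x)+Q(\mu+l)\le r+\frac{t-1}4+\frac{3t+1}2<2r,$$
so $T\le r-1$. This suffices when $x+l\le\mu$. The only other possibility is $x=2k+1$ and $l=k+1$. In that case $T=\lfloor(r+t)/2\rfloor=b_1=Q(\mu+1)$.

In the two remaining cases, $x,l\le k+1$. Thus $T=\lfloor(r+b_x+b_l)/2\rfloor$, which is symmetric in $x$ and $l$.

*Case 3: $\max\{x,l\}=k+1$.* By symmetry, let $x=k+1$. Then (7) gives $T=r+a_l=Q(x+l)$.

*Case 4: $x,l\le k$.* Put $c=\max\{0,x+l-k-1\}$. Both $x$ and $l$ are at least $c+1$, so $b_x+b_l\le r+a_c$. Since $a_c\ge0$ and $x+l\le k+1+c$,
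$$T\le r+\frac{a_c}{2}\le r+a_c=Q(k+1+c)\le Q(x+l).$$
This proves (9). ∎

Propositions 1 and 2, together with Theorem 1, prove Theorem 2.

### C.4 Proof of Theorem 3

Put $t=\lfloor r_1/2\rfloor$. By Theorem 1, it suffices to prove the next two propositions.

**Proposition 3.** *Every $R=\{r_1<\dots<r_h\}$ satisfies $e(R)\ge\frac{4h+1}{4h-1}$.*

*Proof.* Form a multiset of $4h+1$ positive integers, called *drops*. It consists of the five numbers
$$1,\quad t+1,\quad r_1,\quad r_1+1,\quad r_1+t+1,$$
together with two copies of $r$ and two copies of $r+t+1$ for every $r\in R\setminus\{r_1\}$. Let $\varphi(d)$ count the drops greater than $d$, and let $\mu=4h-1$.

Constraint $C_r(j,s)$ says that the interval
$$J=\big(s,\ \max\{r,2s-j\}\big]$$
contains at least $\varphi(j)-\mu$ drops, counted with multiplicity. The required number is $2$ for $j=0$, at most $1$ for $1\le j\le t$, and at most $0$ for $j>t$. We may therefore assume $j\le t$, and hence $s\le r+t$.

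*Case 1: $r>r_1$.* If $s<r$, then $J$ contains both copies of $r$. If $s\ge r$, it contains both copies of $r+t+1$, because $2s-j\ge2r-t\ge r+t+1$.

*Case 2: $r=r_1$ and $j=0$.* Here $s\le r$. If $s\le t$, then $J$ contains the drops $t+1$ and $r$. If $t<s<r$, it contains the drops $r$ and $r+1$. If $s=r$, it contains the drops $r+1$ and $r+t+1$.

*Case 3: $r=r_1$ and $1\le j\le t$.* The interval $J$ contains $r$ if $s<r$, contains $r+1$ if $s=r$, and contains $r+t+1$ if $s>r$.

Thus $\varphi$ is a profile with budget $4h-1$ and $\varphi(0)=4h+1$. ∎

**Proposition 4.** *If $r_1=2t$ and $r_{i+1}\ge5r_i$ for all $i<h$, then $e(R)\le\frac{4h+1}{4h-1}$.*

*Proof.* Let $\varphi$ have budget $1$, and put $\delta=\varphi(0)-1$. For each $r\in R$, constraints $C_r(0,\lfloor r/2\rfloor)$ and $C_r(0,r)$ give
$$\varphi(\lfloor r/2\rfloor)\ge\varphi(r)+\delta\ge\varphi(2r)+2\delta.\tag{10}$$
We have $2r_i\le\lfloor r_{i+1}/2\rfloor$ for all $i<h$, and $5t\le\lfloor r_2/2\rfloor$ when $h\ge2$. Summing (10) over all radii, and then over all radii except $r_1$, yields
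$$\varphi(t)\ge2h\delta,\qquad\varphi(5t)\ge(2h-2)\delta.$$

Constraint $C_{r_1}(t,3t)$ now gives
$$\varphi(3t)\ge\varphi(t)+\varphi(5t)-1\ge(4h-2)\delta-1.$$
Constraint $C_{r_1}(t,2t)$ and (10) give
$$\varphi(3t)\le1+\varphi(2t)-\varphi(t)\le1-\delta.$$
Therefore $(4h-1)\delta\le2$, as required. ∎

**Remark (The radii $1,\dots,r$).** Theorem 1 also recovers the exponent of [9]. Let $R=\{1,\dots,r\}$ and $g=\lfloor\log_2r\rfloor$. For a profile with budget $1$ and $\delta=\varphi(0)-1$, we have $\varphi(1)\le1$ and $\varphi(2d)\le\varphi(d)-\delta$ for $d=1,2,4,\dots,2^g$. Hence $(g+1)\delta\le1$.

Conversely, take the drops $1,2,4,\dots,2^{g+1}$ with budget $g+1$. Only the constraints with $j=0$ require a drop, and each of their intervals contains one. Thus $1/e(R)=1-1/(g+2)$.
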